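# An Optimal Approximation and a Near-Linear-Time Algorithm for Constrained Correlation Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constrained Correlation Clustering asks for a partition of a graph that minimizes the number of edges between clusters plus the number of non-edges within clusters. Hard constraints force some pairs of nodes together and others apart. Fischer, Kipouridis, Klausen and Thorup [STACS '25] gave a $16$-approximation in time $\widetilde O(n^3)$, and Veldt improved the factor to $3+\varepsilon$. Cao and Xu recently obtained a randomized $(2+\varepsilon)$-approximation in time $(n/\varepsilon)^{O(1/\varepsilon^2)}$. Under the Unique Games Conjecture, every constant factor below $2$ is NP-hard to achieve.

We give a deterministic polynomial-time algorithm with approximation factor exactly $2$. We also show that, for every constant $\varepsilon>0$, the factor $2+\varepsilon$ can be achieved in near-linear time with randomization, and in time $\widetilde O(n^3)$ without it.

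## 1 Introduction

Many clustering tasks start from pairwise judgments of similarity. *Correlation Clustering* records these judgments in a graph $G=(V,E)$. An edge is a preference for placing two nodes together, and a non-edge is a preference for separating them. The cost of a partition is the number of preferences it violates.

Some judgments are certain, and violating them is unacceptable. In *Constrained Correlation Clustering* the input therefore also contains a set $F$ of *friendly* pairs, which must share a cluster, and a set $H$ of *hostile* pairs, which must not. We study how well and how quickly this problem can be approximated.

### 1.1 Previous Results

Bansal, Blum and Chawla [6] introduced the unconstrained problem. The pivot algorithm of Ailon, Charikar and Newman [2] gives an expected $3$-approximation in linear time. Work on stronger relaxations [13, 8, 18, 4] has brought the factor slightly below $4/3$. Factors below $2$ are also achievable in near-linear time [14, 9].

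**Constrained Correlation Clustering.** Van Zuylen and Williamson [22] obtained a deterministic $3$-approximation by rounding the metric LP. Fischer, Kipouridis, Klausen and Thorup [15] gave a deterministic $16$-approximation in time $\widetilde O(n^3)$, and asked whether factor $3$ is possible in that time. Veldt [23] achieved $3+\varepsilon$.

Better factors have required much slower algorithms. Azizeddin, Kipouridis and Varma [5] used the Sherali–Adams hierarchy to get slightly below $16/7$, and conjectured that the optimal factor is $2$. The closest work to ours is by Cao and Xu [11], who achieve expected factor $2+\varepsilon$ in time $(n/\varepsilon)^{O(1/\varepsilon^2)}$.

**Hardness.** Under the Unique Games Conjecture, it is NP-hard to achieve any constant factor below $2$. This was shown independently in [5], [10] and [1], by reductions from Vertex Cover.

### 1.2 Our Contribution

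Our first result attains the hardness threshold.

**Theorem 1 (Optimal Approximation).** *Constrained Correlation Clustering has a deterministic polynomial-time $2$-approximation.*

Our second result comes arbitrarily close to this factor while running in time nearly linear in the input size. Let $n=|V|$ and $N=n+|E|+|F|+|H|=O(n^2)$.

**Theorem 2 (Fast Approximation).** *For every constant $\varepsilon>0$, Constrained Correlation Clustering has*

- *a randomized algorithm with expected approximation factor $2+\varepsilon$ and expected running time $2^{\mathrm{poly}(1/\varepsilon)}\,\widetilde O(N)$;*
- *a deterministic $(2+\varepsilon)$-approximation with running time $\widetilde O(n^3)$.*

All three algorithms always satisfy the hard constraints. The second part of Theorem 2 replaces the factor $16$ in the main theorem of [15] by $2+\varepsilon$.

### 1.3 Overview of Our Techniques

**Budgets.** We distribute a budget over nodes and pairs, and repeatedly remove a cluster whose cost is covered by the budget it releases. If we get stuck, we obtain a linear inequality separating our budgets from those induced by an optimal clustering. We then adjust the budgets and start again. This is the round-or-cut method [12].

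The inequality comes from a quadratic function $\Phi$ on sets. Its coefficients follow the analysis of cluster-based rounding [13, 8], and the slack in that analysis pays for the hostile pairs. The plan of choosing candidate sets first and repairing hostile pairs afterwards is due to Cao and Xu [11]. Approximate searches for a single good cluster were used in the unconstrained setting in [14, 9, 18].

**Factor exactly 2.** Sampling maximizes $\Phi$ only up to an additive error, and a tight instance leaves no budget for this error. Our main structural result concerns a minimal set with $\Phi\ge0$. If sampling finds neither an affordable cluster nor a violated inequality, then the significant part of this set is concentrated in a tiny ball. On a small ball the objective is supermodular, so a minimum cut finds an affordable cluster without any error.

**Near-linear time.** We first contract parts of the graph so that only $O(\mathrm{OPT}/\varepsilon)$ edges remain. This is a variant of preclustering [13, 8], which was adapted to hostile pairs in [11]. We then place the budgets of non-edges on their endpoints. Few variables remain, and $\mathrm{poly}(1/\varepsilon)$ steps of online gradient descent suffice. Inequalities involving hostile pairs are generated only when a repair needs them, so we never enumerate triangles.

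### 1.4 Open Problems

1. The exponent in the running time of Theorem 1 is a very large absolute constant. Can factor exactly $2$ be achieved in time $\widetilde O(n^3)$?
2. Can the dependence on $1/\varepsilon$ in Theorem 2 be made polynomial?

## 2 Preliminaries

A partition of $V$ is *valid* if it separates no pair of $F$ and separates every pair of $H$. The task is to find a valid partition of minimum cost.

As in [15], a *supernode* is a connected component of $(V,F)$, and two supernodes are *hostile* if a pair of $H$ joins them. A valid partition exists exactly when no supernode contains a hostile pair, and we assume this. We add all edges inside supernodes (implicitly) and delete all edges between hostile supernodes. This lowers the cost of every valid partition by the same amount, so it suffices to approximate the resulting instance.

From now on $u,v,p,q$ denote supernodes, and $U$ is the set of all supernodes. The *weight* $\pi_u$ is the number of nodes in $u$, and $\pi(S)=\sum_{u\in S}\pi_u$. For $u\ne v$, let $e_{uv}$ be the number of edges between them, and let $s_{uv}=e_{uv}/(\pi_u\pi_v)$. For a symmetric function $\kappa$ on pairs, write
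$$\kappa(u,S)=\sum_{v\in S}\pi_v\kappa_{uv},\qquad \kappa(S,T)=\sum_{u\in S}\pi_u\kappa(u,T),\qquad \kappa(S)=\sum_{uv\in\binom S2}\pi_u\pi_v\kappa_{uv}.$$
Diagonal entries are zero unless stated otherwise.

The *indicator* of a clustering is $1$ on pairs that share a cluster and $0$ on other pairs. We fix an optimal valid clustering, with cost $\mathrm{OPT}$ and indicator $y^*$.

We use the following form of exhaustive sampling [3, 19, 20].

**Lemma 3 (Dense Search).** *Let $R\subseteq U$ have weight $r$, and let $f(S)=f_0+\sum_{u\in S}\pi_u\ell_u+\kappa(S)$ with $|\kappa_{uv}|\le4$. Using $\sigma$ random samples and $2^\sigma$ greedy passes over $R$, one can find $A\subseteq R$ with*
$$\mathbb E f(A)\ge\max_{S\subseteq R}f(S)-4r^2/\sqrt\sigma .$$
*For constant $\sigma$, the same bound can be achieved deterministically in polynomial time.*

*Proof.* Order $R$, and sample $q_1,\dots,q_\sigma$ independently with probabilities proportional to weight. For each $J\subseteq[\sigma]$, start with $A=\emptyset$, scan $R$, and add $u$ to $A$ if
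$$\ell_u+\kappa(u,A)+\frac r\sigma\sum_{j\in J:\ q_j>u}\kappa_{uq_j}>0.$$
Return the best set found.

Let $S^*$ be a maximizer, and consider $J=\{j:q_j\in S^*\}$. The last term is then an unbiased estimate of $\kappa(u,\{v\in S^*:v>u\})$, with expected absolute error at most $4r/\sqrt\sigma$. Transform $S^*$ into $A$ one decision at a time, in scanning order. The decision for $u$ loses at most $\pi_u$ times the estimation error. Summing over $u$ gives the bound. To derandomize, try all samples. ∎

## 3 A Deterministic 2-Approximation

A *fractional clustering* is a symmetric $y\in[0,1]^{U\times U}$ such that $y_{uu}=1$, $y_{uv}=0$ for hostile pairs, and $x=1-y$ satisfies the triangle inequality. Its value is
$$\mathrm{lp}(y)=\sum_{uv\in\binom U2}\pi_u\pi_v\big(s_{uv}x_{uv}+(1-s_{uv})y_{uv}\big).$$
Let $\xi=1/(100n)$. A *separator* for $y$ is a vector $g$, indexed by pairs, such that $\|g\|_1\le2n^2$ and $\langle g,y-y'\rangle\ge\xi$ for the indicator $y'$ of every clustering. We show how to find either a separator or a valid clustering of cost at most $2\,\mathrm{lp}(y)+1/100$.

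### 3.1 Budgets

Give each pair twice its contribution to $\mathrm{lp}(y)$ as a budget, and give each supernode a budget of $\xi$. Let $W$ be the set of unclustered supernodes. Making $S\subseteq W$ a cluster decides all pairs of $W$ that meet $S$. The *surplus* of $S$ is the budget of these pairs and of the members of $S$, minus the cost incurred on these pairs.

For $u\ne v$, put $\hat s_{uv}=1$ if $y_{uv}\ge3/4$, and $\hat s_{uv}=s_{uv}$ otherwise. Let $\omega(y)=\max\{4-2/y,-3\}$, with $\omega(0)=-3$. Omitting the subscript $uv$, define
$$\begin{aligned}
a&=\hat s(1-2y)+\tfrac32(1-\hat s)y,& c&=2\hat sy-(1-\hat s)(1+y),\\
w&=\hat s\,\omega(y)-3(1-\hat s),& \varphi&=\max\{-\tfrac52,\min\{\tfrac52,8y-4\}\}.
\end{aligned}$$
Set $\varphi_{uu}=5/2$. Note that $c\in[-2,2]$ and $w\in[-3,2]$. For $u\in W$ and $S\subseteq W$, define
$$\alpha_u=\frac{\xi}{\pi_u}+a(u,W),\qquad \nu_u=\sum_{v\in W\setminus\{u\}}\pi_v(1-\hat s_{uv})y_{uv},\qquad \rho_u=2\pi_u-\alpha_u,$$
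$$f(S)=\sum_{u\in S}\pi_u\alpha_u+c(S),\qquad \Phi(S)=\sum_{u\in S}\pi_u\alpha_u+w(S).$$
Finally, for a nonempty tuple $Q$ of members of $W$, with repetitions allowed, let
$$N(Q)=\Big\{u\in W:\sum_{q\in Q}\varphi_{uq}>0\Big\},\qquad R(Q,\theta)=\{u\in N(Q):\rho_u\le\theta\}.$$
In particular, $N(q)=\{u\in W:x_{qu}<1/2\}$.

**Lemma 4.** *The following hold.*

1. *The surplus of $S$ is at least $f(S)$. The surplus of $\{u\}$ is at least $\pi_u(\alpha_u+\nu_u/2)$.*
2. *Every pair satisfies $2a+yw\ge0$, $\;c-w\ge x^2$, and $\varphi-w\ge\varphi^2/13$.*
3. *No set $N(Q)$ contains a hostile pair.*

*Proof.* (1) Per unit of $\pi_u\pi_v$, a pair with one end in $S$ contributes $s(1-2y)+2(1-s)y$ to the surplus. A pair inside $S$ contributes $2sx+(1-s)(2y-1)$. When $y\ge3/4$, neither expression increases with $s$, so we may replace $s$ by $\hat s$. The expressions become $a+(1-\hat s)y/2$ and $2a+c$. Both claims follow.

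(2) The inequalities are linear in $\hat s$. For $\hat s=0$, their left sides are $0$, $2-y$, and $\varphi+3\ge1/2\ge\varphi^2/13$.

For $\hat s=1$, the first follows from $y\omega(y)\ge4y-2$. Next, $c-w$ equals $2x^2/y$ or $2y+3$, which gives the second. If $\omega(y)=-3$ or $|\varphi|=5/2$, then $\varphi-w\ge1/2$. Otherwise, with $t=2y-1$, we have $\varphi-w=4t^2/(1+t)\ge\varphi^2/8$.

(3) For hostile $u,v$ and any $q$, the triangle inequality gives $y_{uq}+y_{vq}\le1$. Hence $\varphi_{uq}+\varphi_{vq}\le0$. ∎

### 3.2 The Rounding Procedure

Let $\Lambda=500$, and let $\zeta>0$ be a sufficiently small rational absolute constant. Put $\delta=\zeta^3$ and $k=\lceil\delta^{-3}\rceil$. In the procedure, $Q$ ranges over tuples of length at most $k$, and $\theta,\lambda$ range over $\{\rho_v:v\in W\}$.

> **Round$(y)$.** Start with $W=U$. While $W\ne\emptyset$, perform the first applicable step. To *accept* a set is to make it a cluster and remove it from $W$.
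>
> 1. If some $u$ has $\alpha_u+\nu_u/2\ge0$, accept $\{u\}$.
> 2. For each $R=R(Q,\theta)$, use Lemma 3 to maximize $f$ over subsets of $R$ deterministically, within error $\delta\pi(R)^2$. If a set with $f>0$ is found, accept it.
> 3. If $\pi(R(Q,\theta))>\Lambda\theta$ for some $Q,\theta$, return the separator of Lemma 5.
> 4. For each $\lambda$ and all $p,q\in W$ with $x_{pq}\le1/8$, put
> $$X=\{v\in W:x_{pv}\le\tfrac18\},\qquad Z=\{v\in W:x_{pv}\le\zeta,\ \rho_v\le\lambda\},$$
> $$Y=\{u\in R(q,\lambda)\setminus X:\ \alpha_u+c(u,Z)\ge\pi(Z)/100\}.$$
> Maximize $f(T\cup Y)$ over $\{p\}\subseteq T\subseteq X$. If a set with $f\ge0$ is found, accept it.
> 5. Return the vector with entries $\pi_u\pi_vw_{uv}$ on pairs of $W$, and zero elsewhere.

Every pair in $X$ has $y\ge3/4$, and hence $c\ge0$. Step 4 therefore maximizes a quadratic function with nonnegative quadratic coefficients, which reduces to minimum cut [21]. Thus Round runs in polynomial time. Every accepted set is a singleton or lies in some $N(Q)$, since $X\cup Y\subseteq N(q)$. By Lemma 4, it contains no hostile pair and has nonnegative surplus.

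If Step 1 does not apply, then $\alpha_u<0$ and $\nu_u\le2\rho_u$ for all $u\in W$.

**Lemma 5.** *If Round performs Step 3, a separator can be computed in polynomial time.*

*Proof.* Let $R=R(Q,\theta)$ have weight $r>\Lambda\theta$. Since $\varphi\le\frac{25}4y-\frac52$, every $u\in R$ has average $y_{qu}$ greater than $2/5$ over $q\in Q$. Choose $q\in Q$ with $y(q,R)\ge2r/5$. Put $h=\max\{\frac12-c,0\}$, and consider the affine function
$$L(y')=\frac r5\,y'(q,R)-\sum_{uv\in\binom R2}\pi_u\pi_vh_{uv}y'_{uv},$$
where $y'_{qq}=1$.

Let $y'$ be the indicator of a clustering, and let $S$ be the intersection of $R$ with the cluster of $q$. We have $\alpha_u\ge2\pi_u-\theta$ on $R$, and $c\ge\frac12-h$. As Step 2 failed,
$$\delta r^2\ge f(S)\ge\frac{\pi(S)^2}4-\theta r-h(S)\ge L(y')-\frac{r^2}{25}-\theta r.$$
The last inequality uses $(\pi(S)/2-r/5)^2\ge0$.

On the other hand, $c\ge2y-4(1-\hat s)$ implies $hy\le\frac1{32}+4(1-\hat s)y$. Since $\nu_u\le2\theta$ on $R$,
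$$L(y)\ge\frac{2r^2}{25}-\frac{r^2}{64}-4\theta r.$$
Hence $L(y)-L(y')\ge(\frac1{25}-\frac1{64}-\delta)r^2-5\theta r\ge r^2/100\ge\xi$. The coefficient vector of $L$ has $\ell_1$-norm at most $2r^2$, so it is a separator. ∎

### 3.3 Finding an Affordable Cluster

Throughout this subsection, assume that Steps 1–3 do not apply and that some nonempty subset of $W$ has $\Phi\ge0$. We prove that Step 4 succeeds. Constants hidden by $O$ and $\Omega$ are independent of $\zeta$. The notation $o(\cdot)$ refers to $\zeta\to0$, uniformly over all instances.

For every $Q$ of length at most $k$ and every real $\theta>0$, the failure of Steps 2 and 3 gives
$$\pi(R(Q,\theta))\le\Lambda\theta,\qquad f(S)\le\delta\Lambda^2\theta^2\quad\text{for all }S\subseteq R(Q,\theta).\tag{1}$$

Let $K$ be an inclusion-minimal nonempty set with $\Phi(K)\ge0$. It is not a singleton, because $\alpha_u<0$. Minimality gives
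$$\alpha_u+w(u,K)>0\quad(u\in K),\qquad \Phi(A)+w(A,K\setminus A)\ge0\quad(\emptyset\ne A\subseteq K).\tag{2}$$
Define the *margin* of $u\in K$ as $\mu_u=\varphi(u,K)$. By (2), Lemma 4, and $\varphi_{uu}\ge2+\varphi_{uu}^2/13$,
$$\mu_u\ge\rho_u+\frac1{13}\sum_{v\in K}\pi_v\varphi_{uv}^2.\tag{3}$$
Let $\mu=\max_{u\in K}\mu_u$ and $B_\theta=\{u\in K:\mu_u>\theta\}$. By (3), every $v\in K\setminus B_\theta$ with $\varphi_{uv}>0$ belongs to $R(u,\theta)$. Thus, for every $u\in W$,
$$\sum_{v\in K\setminus B_\theta}\pi_v\max\{w_{uv},0\}\le\sum_{v\in K\setminus B_\theta}\pi_v\max\{\varphi_{uv},0\}\le\tfrac52\Lambda\theta.\tag{4}$$

The significant part of $K$ is $B=B_{\delta\mu}$. We first show that a single tuple captures almost all of it.

**Lemma 6.** *We have $\mu/5\le\pi(B)\le5\Lambda\mu$. Moreover, some $k$-tuple $Q$ satisfies $\pi(B\setminus N(Q))\le\delta\pi(B)$.*

*Proof.* A supernode $u$ of margin $\mu$ has $\varphi(u,B)\ge\mu/2$ by (4). Since $\varphi\le5/2$, the lower bound follows.

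Write $b(\theta)=\pi(B_\theta)$. Fix $0<\theta<\mu$ and put $\theta'=\theta/(5\Lambda)$. Draw the $k$ entries of $Q$ independently from $B_{\theta'}$, with probabilities proportional to weight. For $u\in B_\theta$, inequality (4) gives $\varphi(u,B_{\theta'})\ge\mu_u/2$. So $\sum_{q\in Q}\varphi_{uq}$ has mean at least $k\mu_u/(2b(\theta'))$. By (3), its variance is at most $13k\mu_u/b(\theta')$. Cantelli's inequality yields
$$\Pr[u\in N(Q)]\ge\frac{k\theta}{k\theta+52\,b(\theta')}.\tag{5}$$

The members of $B_\theta\setminus B_{2\theta}$ that lie in $N(Q)$ belong to $R(Q,2\theta)$. Their weight is therefore at most $2\Lambda\theta$. Taking expectations gives
$$b(\theta)-b(2\theta)\le2\Lambda\theta+\frac{104\Lambda}k\,b\Big(\frac\theta{5\Lambda}\Big).$$
Let $D=\sup_{\theta>0}b(\theta)\sqrt\theta$, which is finite. Sum the last inequality over those of $\theta,2\theta,4\theta,\dots$ that are below $\mu$. For an absolute constant $C$, we obtain
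$$b(\theta)\le4\Lambda\mu+\frac{CD}{k\sqrt\theta}.$$
Hence $D\le4\Lambda\mu^{3/2}+CD/k$, and so $D\le8\Lambda\mu^{3/2}$. Since $k\ge\delta^{-3}$, it follows that $b(\theta)\le5\Lambda\mu$ for every $\theta\ge\delta\mu/(5\Lambda)$. This proves the upper bound.

Finally, apply (5) with $\theta=\delta\mu$. Each $u\in B$ lies outside $N(Q)$ with probability at most $260\Lambda/(k\delta)\le\delta$. ∎

Because Step 2 failed, $B$ must be concentrated around one point.

**Lemma 7.** *We have $\Phi(B)\ge-O(\delta\mu^2)$. Moreover, for some $p\in B$, the set $B^\circ=\{v\in B:x_{pv}\le\zeta\}$ satisfies $\pi(B\setminus B^\circ)=O(\zeta\mu)$.*

*Proof.* By (2) and (4), $\Phi(B)\ge-\frac52\Lambda\delta\mu\,\pi(B)=-O(\delta\mu^2)$.

Removing $u$ from a subset of $B$ decreases $f$ by at most $2\pi_u\pi(B)$, because $\alpha_u<0$ and $c\le2$. Take $Q$ from Lemma 6. Since $B\cap N(Q)\subseteq R(Q,\mu)$, inequality (1) gives
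$$f(B)\le f(B\cap N(Q))+2\delta\pi(B)^2=O(\delta\mu^2).$$
By Lemma 4,
$$\sum_{uv\in\binom B2}\pi_u\pi_vx_{uv}^2\le f(B)-\Phi(B)=O(\delta\mu^2).$$
So some $p\in B$ has $\sum_{v\in B}\pi_vx_{pv}^2=O(\delta\mu)$. Markov's inequality and $\delta=\zeta^3$ finish the proof. ∎

Fix this $p$, and let $\lambda=2\pi(B)+\frac52\Lambda\delta\mu=O(\mu)$. Every $u\in K$ has $\rho_u\le\lambda$. For $u\notin B$ this follows from (3). For $u\in B$, inequalities (2) and (4) give
$$-\alpha_u<w(u,K)\le2(\pi(B)-\pi_u)+\tfrac52\Lambda\delta\mu.$$
Rounding $\lambda$ down to the nearest value $\rho_v$ does not change the sets in Step 4. We may therefore analyze that step with our $p$ and $\lambda$. Its set $Z$ is a computable substitute for the unknown set $B$.

**Lemma 8.** *We have $\pi(Z\triangle B)=o(\mu)$ and $f(Z)\ge-O(\zeta\mu^2)$.*

*Proof.* We have $Z\cap B=B^\circ$. By Lemma 7 and the removal bound in its proof, $f(B^\circ)\ge\Phi(B)-O(\zeta\mu^2)\ge-O(\zeta\mu^2)$.

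Put $Z'=Z\setminus B$ and $z=\pi(Z')$. Since $Z\subseteq R(p,\lambda)$, we have $z=O(\mu)$. All pairs in $Z$ have $c\ge2-4\zeta$, and all its members have $\alpha_v\ge2\pi_v-\lambda$. Therefore
$$\begin{aligned}
f(Z)-f(B^\circ)&\ge\sum_{v\in Z'}\pi_v(2\pi_v-\lambda)+(2-4\zeta)\Big(z\,\pi(B^\circ)+\frac{z^2-\sum_{v\in Z'}\pi_v^2}2\Big)\\
&\ge z^2-O(\zeta\mu^2).
\end{aligned}$$
This proves the bound on $f(Z)$. By (1), $f(Z)\le O(\delta\mu^2)$, so $z=O(\sqrt\zeta\,\mu)$. ∎

**Lemma 9.** *Step 4 finds a set with $f\ge0$.*

*Proof.* Let $\eta=10^{-4}$ and
$$P=\{v\in K:x_{pv}\le\eta\},\qquad A=\{v\in K:x_{pv}<\tfrac12-\eta\},\qquad L=K\setminus A.$$
We have $B^\circ\subseteq P\subseteq A$ and $A\setminus B\subseteq R(p,\delta\mu)$. Hence any two of $P,A,B,Z$ have symmetric difference of weight $o(\mu)$. We bound the loss from discarding $L$, and then show that adding $Y$ recovers it.

*Discarding $L$.* By (4) and $\pi(L\cap B)=o(\mu)$, every $v$ has $w(v,L)\le o(\mu)$. Every member of $A\setminus P$ is at distance at least $\eta/2$ from all of $B^\circ$. Lemma 4 therefore gives, for small $\zeta$,
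$$f(A)-\Phi(A)\ge\pi(A\setminus P)\,\pi(B^\circ)\,\eta^2/4\ge w(A\setminus P,L).$$
Together with (2), this shows $f(A)\ge-w(P,L)$.

For $v\in P$ and $u\in L$ we have $y_{uv}\le\frac12+2\eta$, so $w_{uv}\le\varphi_{uv}\le16\eta$. Also, $w_{uv}\le0$ unless $u\in N(v)$. Choose $q\in P$ to maximize $\ell=\pi(L\cap N(q))$. Then
$$f(A)\ge-16\eta\,\pi(P)\,\ell.\tag{6}$$
Consider Step 4 with this $q$. The triangle inequality gives $A\subseteq N(q)$.

*The set $Y$ contains $(K\cap N(q))\setminus X$.* Let $u\in K\setminus X$. By (2), (4) and Lemma 8, $\alpha_u+w(u,Z)\ge-o(\mu)$. All distances from $u$ to $Z$ are at least $\frac18-\zeta$. Hence
$$\alpha_u+c(u,Z)\ge(\tfrac18-\zeta)^2\pi(Z)-o(\mu)\ge\pi(Z)/100.$$
Since $\rho_u\le\lambda$, the claim follows.

*The set $Y$ has weight $o(\mu)$.* The disjoint sets $Y$ and $Z$ lie in $R(q,\lambda)$, so each has weight at most $\Lambda\lambda$. Add each member of $Y$ to $Z$ independently with probability $r=\pi(Z)/(200\Lambda\lambda)=\Omega(1)$. Since $c\ge-2$, the expected value of $f$ is at least
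$$f(Z)+\frac{r\,\pi(Y)\pi(Z)}{100}-r^2\pi(Y)^2\ge-O(\zeta\mu^2)+\Omega(\mu\,\pi(Y)).$$
By (1), it is at most $O(\delta\mu^2)$. Thus $\pi(Y)=O(\zeta\mu)$.

*Recovering the loss.* Add the members of $Y\setminus A$ to $A$ one at a time. The current set always differs from $Z$ in weight $o(\mu)$. So adding $u$ increases $f$ by at least $\pi_u\pi(Z)/200$. Since $Y\setminus A\supseteq L\cap N(q)$, inequality (6) gives
$$f(A\cup Y)\ge\ell\Big(\frac{\pi(Z)}{200}-16\eta\,\pi(P)\Big)\ge0.$$
Finally, $K\cap X\subseteq A$ and $A\setminus X\subseteq Y$. Hence $A\cup Y=(K\cap X)\cup Y$, which is one of the sets over which Step 4 maximizes. ∎

### 3.4 Completing the Algorithm

**Lemma 10.** *Round$(y)$ returns a separator or a valid clustering of cost at most $2\,\mathrm{lp}(y)+1/100$.*

*Proof.* If $W$ becomes empty, the cost is at most the total budget. Lemma 5 covers Step 3. If Step 5 is reached, then Lemma 9 shows that every nonempty subset of $W$ has $\Phi<0$. Summing over the clusters of any clustering $y'$, restricted to $W$, gives
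$$\sum_{u\in W}\pi_u\alpha_u+\sum_{uv\in\binom W2}\pi_u\pi_vw_{uv}y'_{uv}<0.$$
With $y$ in place of $y'$, the left side equals $\xi|W|+\sum\pi_u\pi_v(2a_{uv}+y_{uv}w_{uv})$. This is at least $\xi$ by Lemma 4. Since $|w|\le3$, the returned vector is a separator. ∎

*Proof of Theorem 1.* Let $\tau=\xi/(4n^2)$. We maintain a point $z\in[0,1]^{\binom U2}$ whose hostile coordinates are zero, starting from $z=0$. Each iteration chooses a vector $g$ as follows.

If an inequality $z_{up}+z_{pv}-z_{uv}\le1$ is violated by more than $\tau$, let $g$ be its coefficient vector. Otherwise $y_{uv}=\max\{z_{uv}-\tau,0\}$ defines a fractional clustering, and we run Round$(y)$. If it returns a separator, use that as $g$. If it returns a clustering, record the clustering and let $g$ be the gradient of $\mathrm{lp}$. Now subtract $\tau g/(9n^4)$ from $z$ and project back onto its domain.

Suppose every recorded clustering costs more than $2\,\mathrm{OPT}$. Costs are integers, so whenever a clustering is recorded, Lemma 10 gives $\mathrm{lp}(y)-\mathrm{OPT}\ge0.49\ge\xi$. Replacing $y$ by $z$ changes $\langle g,y\rangle$ by at most $2n^2\tau=\xi/2$. Thus in every iteration
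$$\langle g,z-y^*\rangle\ge\tau\qquad\text{and}\qquad\|g\|_2\le3n^2.$$
Each update therefore decreases $\|z-y^*\|_2^2$ by at least $\tau^2/(9n^4)$. Rounding $z$ to $O(\log n)$ bits preserves half of this decrease.

Initially the squared distance is at most $n^2$. So within $O(n^6/\tau^2)$ iterations we record a clustering of cost at most $2\,\mathrm{OPT}$. We return the best recorded clustering. ∎

## 4 A $(2+\varepsilon)$-Approximation in Near-Linear Time

This section is independent of Section 3 and redefines its local notation. Let $M=\sum_{uv\in\binom U2}e_{uv}$ be the number of edges between supernodes. For $0<\gamma\le1$, we compute a valid clustering of expected cost at most $2\,\mathrm{OPT}+O(\gamma M)$. The preclustering in Appendix A turns this into a multiplicative guarantee.

Let $d_u=\sum_{v\ne u}e_{uv}$ and $\Delta_u=d_u/\pi_u$. The *volume* of a set is $d(S)=\sum_{u\in S}d_u$. Supernodes with $d_u=0$ can be made singleton clusters without loss, so we assume there are none.

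### 4.1 Budgets and Repairs

A *budget vector* $z=(y,\nu)$ has an entry $y_{uv}\in[0,1]$ for each pair with $e_{uv}>0$, and an entry $\nu_u\in[0,1]$ for each supernode. The pair $uv$ has budget $2e_{uv}(1-y_{uv})$, and $u$ has budget $d_u\nu_u$. Let $\beta(z)$ be the total budget.

Define $z^*=(y^*,\nu^*)$ by letting $d_u\nu_u^*$ count the non-edges between $u$ and the rest of its optimal cluster. Isolating $u$ cannot improve the optimum, so $\nu_u^*\le1$. We have $\beta(z^*)=2\,\mathrm{OPT}$.

Fix $z$, and let $W$ be the set of unclustered supernodes. Put
$$t=2y-1,\qquad\omega=\min\{4t,1+t\},\qquad w=s\omega-2(1-s),$$
$$\alpha_u=\Delta_u\nu_u-\sum_{v\in W\setminus\{u\}}\pi_vs_{uv}t_{uv},\qquad\Phi(S)=\sum_{u\in S}\pi_u\alpha_u+w(S).$$
Terms multiplied by $s_{uv}=0$ are zero. The expression $y\omega-2t$ equals $2t^2$ or $(1-t)^2/2$. Also, $\pi_u\alpha_u\le2d_u$ and $w\le2s$. Hence
$$y\omega\ge2t\qquad\text{and}\qquad\Phi(S)\le3d(S).\tag{7}$$

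When we remove a set $A$ from $W$ and split it into clusters, its *surplus* is again the released budget minus the incurred cost.

**Lemma 11 (Repair).** *Given $A\subseteq W$, one can split $A$ into clusters without hostile pairs, and compute an affine function $V_A$, such that:*

1. *the surplus is at least $\Phi(A)-V_A(z)$;*
2. *$V_A(z^*)\le0$;*
3. *$V_A$ depends only on the $y_{uv}$ with $u,v\in A$, with coefficients in $[0,6e_{uv}]$.*

*The running time is near-linear in $d(A)$ plus the number of hostile pairs meeting $A$.*

*Proof.* We isolate the members of a set $I\subseteq A$ and keep $A\setminus I$ as one cluster. The surplus is $\sum_{u\in A}\pi_u\alpha_u$ plus a term for each pair in $A$. Per unit of $\pi_u\pi_v$, this term is $s(1+t)-(1-s)\ge w$ if the pair stays together. If the pair is separated, it is $st=w+b$, where
$$b=s\max\{-3t,-1\}+2(1-s).$$
So the surplus is at least $\Phi(A)+\sum\pi_u\pi_vb_{uv}$, with the sum over pairs of $A$ that meet $I$.

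For hostile $u,v$ and any third supernode $p$,
$$b_{up}+b_{vp}\ge-3\min\{s_{up},s_{vp}\}(t_{up}+t_{vp}).\tag{8}$$
Indeed, the left side minus the right side is at least $2(2-s_{up}-s_{vp})-|s_{up}-s_{vp}|\ge0$. For $p\in\{u,v\}$, the left side equals $2$.

Apply the vertex cover algorithm of Bar-Yehuda and Even [7] to the hostile pairs in $A$. That is, give each $u$ capacity $\pi_u$, and scan the pairs. For each pair $uv$, subtract the smaller remaining capacity $\lambda_{uv}$ from both ends. Put $r_u=\sum_v\lambda_{uv}/\pi_u$. Every hostile pair in $A$ has an end with $r_u=1$.

Put each $u$ in $I$ independently with probability $r_u$. The expected sum of the $b$-terms is
$$\sum_{up\in\binom A2}\pi_u\pi_p(r_u+r_p-r_ur_p)b_{up}=\sum_{uv}\lambda_{uv}\sum_{p\in A}\pi_p\Big(1-\frac{r_p}2\Big)(b_{up}+b_{vp}).$$
By (8), this is at least $-V_A(z)$, where
$$V_A(y',\nu')=6\sum_{uv}\lambda_{uv}\sum_{p\in A\setminus\{u,v\}}\pi_p\Big(1-\frac{r_p}2\Big)\min\{s_{up},s_{vp}\}\,(y'_{up}+y'_{vp}-1).$$
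We fix $I$ by conditional expectations, which gives the first claim. The second follows from $y^*_{up}+y^*_{vp}\le1$. The coefficient of $y'_{up}$ is at most $6e_{up}(r_u+r_p-r_ur_p)\le6e_{up}$.

Since $b$ is constant on pairs without edges, conditional expectations can be computed from adjacency lists and a running total. Each positive $\lambda_{uv}$ exhausts the capacity of a new supernode. Scanning that supernode's adjacency list gives the corresponding terms of $V_A$. ∎

### 4.2 Finding Sets to Remove

Let $\Psi(S)=\Phi(S)+\gamma d(S)$. We remove nonempty sets with $\Psi\ge0$. By (7), $\Psi(S)\le4d(S)$, so a set with large $\Psi$ also has large volume.

Put $\Gamma=16/\gamma$ and $h_u=\pi_u+\Delta_u$. Let $\bar s$ be $s$ with its diagonal set to $1$. For a *seed* $p$, define
$$N_p=\{v\in U:h_v\le\Gamma h_p,\ \bar s_{pv}\ge1/(2\Gamma)\},$$
$$R_p=\{u\ne p:h_u\le\Gamma h_p,\ \bar s(u,N_p)\ge h_p/\Gamma^2\}.$$
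We have $\pi(N_p\setminus\{p\})\le2\Gamma\Delta_p$. Thus
$$\sum_{u\ne p}\pi_u\bar s(u,N_p)\le\pi_p\Delta_p+2\Gamma^2\Delta_ph_p,$$
which implies
$$\pi(R_p)\le3\Gamma^4\Delta_p.\tag{9}$$

The procedure **Search$(p)$** applies Lemma 3 to maximize $\Psi(A)$ over $\{p\}\subseteq A\subseteq\{p\}\cup(R_p\cap W)$. It uses $\sigma=\lceil(144\Gamma^{10}/\gamma)^2\rceil$ samples. The sets $N_p$ and $R_p$ have volume at most $\mathrm{poly}(1/\gamma)\Delta_ph_p$, and $w$ is constant on pairs without edges. So Search takes time $2^{\mathrm{poly}(1/\gamma)}\widetilde O(\Delta_ph_p)$.

Call a cluster $K$ of the fixed optimum *promising* if $\Psi(K\cap W)>\frac\gamma2d(K\cap W)$. Let $P(W)$ be the sum of $d(K\cap W)$ over promising clusters.

**Lemma 12.** *Suppose $\Psi(\{u\})<0$ for all $u\in W$, and let $K$ be promising. Then there are sets $T\subseteq S\subseteq K\cap W$ such that:*

1. *$\Psi(S)-\frac\gamma4d(S)\ge\frac\gamma4d(K\cap W)$;*
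2. *$\sum_{p\in T}\pi_p/h_p\ge1/\Gamma$;*
3. *every $p\in T$ satisfies $S\subseteq\{p\}\cup R_p$ and $4\pi(R_p)^2/\sqrt\sigma\le\frac\gamma4d(S)$.*

*Proof.* Let $S$ maximize $\Psi-\frac\gamma4d$ over subsets of $K\cap W$. The first claim is immediate.

Write $k=\pi(S)$ and $k_u=k-\pi_u$. For $u\in S$, maximality gives $\alpha_u+\frac34\gamma\Delta_u+w(u,S)\ge0$. Since $\alpha_u+\gamma\Delta_u<0$ and $w\le4s-2$,
$$4s(u,S)-2k_u\ge w(u,S)>\gamma\Delta_u/4.$$
Using $s(u,S)\le\min\{\Delta_u,k_u\}$, we obtain
$$\frac{k_u}2\le\Delta_u\le\frac{\Gamma k_u}2,\qquad\frac k2\le h_u\le\frac{\Gamma k}2,\qquad\bar s(u,S)\ge\Big(\frac12+\frac1{2\Gamma}\Big)k.$$
For all $p,u\in S$, it follows that $h_u\le\Gamma h_p$ and
$$\bar s(u,N_p)\ge\sum_{v\in S}\pi_v\Big(\bar s_{uv}+\bar s_{pv}-1-\frac1{2\Gamma}\Big)\ge\frac k{2\Gamma}\ge\frac{h_p}{\Gamma^2}.$$
The first inequality holds because the terms with $v\notin N_p$ are negative. Hence $S\subseteq\{p\}\cup R_p$.

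If some $p\in S$ has $\pi_p>k/2$, let $T=\{p\}$. Otherwise let $T=S$. In both cases $\pi(T)\ge k/2$, which gives the second claim.

For $p\in T$, every other member $u$ of $S$ has $\Delta_u\ge k/4$. Therefore $d(S)\ge k_p^2/4\ge\Delta_p^2/\Gamma^2$. By (9), $4\pi(R_p)^2\le36\Gamma^{10}d(S)$, and the choice of $\sigma$ finishes the proof. ∎

Let $Z=\sum_{p\in U}\pi_p/h_p$, which lies in $[1,n]$, and let $J=\lceil128\Gamma Z/\gamma^3\rceil$.

> **Sweep$(z)$.** Start with $W=U$. Initially and after each removal, remove singletons with $\Psi\ge0$ until none remain.
>
> 1. Choose $j$ uniformly from $\{0,\dots,J-1\}$.
> 2. Repeat $j$ times: draw $p\in U$ with probability $\pi_p/(h_pZ)$. If $p\in W$ and Search$(p)$ returns a set $A$ with $\Psi(A)\ge0$, remove $A$ and cluster it using Lemma 11.
> 3. Make every remaining supernode a singleton cluster.

The expected search time per repetition is $2^{\mathrm{poly}(1/\gamma)}\widetilde O(1+M/Z)$. Repairs and updates to $\alpha$ take total time $\widetilde O(N)$, since each supernode is removed once. Thus Sweep takes expected time $2^{\mathrm{poly}(1/\gamma)}\widetilde O(N)$.

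**Lemma 13.** *The set $W$ remaining before Step 3 satisfies $\mathbb E\,P(W)\le\gamma^2M/4$.*

*Proof.* Consider one repetition and a promising cluster $K$. With probability at least $1/(\Gamma Z)$, the seed belongs to the set $T$ of Lemma 12. Given such a seed, Lemma 3 yields $\mathbb E\Psi(A)\ge\frac\gamma4d(K\cap W)$. The expected volume removed is then at least $\frac\gamma{16}d(K\cap W)$.

The sets $T$ of different clusters are disjoint. So one repetition removes expected volume at least $\gamma P(W)/(16\Gamma Z)$. Over $J$ repetitions, at most $2M$ volume can be removed. Averaging over the stopping time $j$ gives $\mathbb EP(W)\le32\Gamma ZM/(\gamma J)\le\gamma^2M/4$. ∎

### 4.3 Learning the Budgets

**Lemma 14.** *Sweep$(z)$ yields a valid clustering $\mathcal C$ and an explicit affine function $g$ such that*
$$\mathbb E\big[\mathrm{cost}(\mathcal C)-g(z)+g(z^*)\big]\le2\,\mathrm{OPT}+3\gamma M.$$
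*The coefficients of $y_{uv}$ and $\nu_u$ in $g$ have absolute value at most $12e_{uv}/\gamma$ and $12d_u/\gamma$, respectively.*

*Proof.* Let $V_\Sigma$ be the sum of $V_A$ over the removed sets, and let $W$ be the set remaining before Step 3. Each removed set had $\Phi(A)\ge-\gamma d(A)$. By Lemma 11,
$$\mathrm{cost}(\mathcal C)\le\beta(z)+V_\Sigma(z)+2\gamma M+d(W)/2.\tag{10}$$
With $\omega$ evaluated at the current $z$, define
$$L(y',\nu')=\sum_{uv\in\binom W2}e_{uv}\omega_{uv}y'_{uv}-\sum_{u\in W}d_u\nu'_u.$$
By (7), $\sum_{u\in W}\pi_u\alpha_u+L(z)\ge0$.

The sum $\sum_{u\in W}d_u\nu_u^*$ is at least twice the number of non-edges within the sets $K\cap W$, where $K$ ranges over the optimal clusters. Hence
$$\sum_{u\in W}\pi_u\alpha_u+L(z^*)\le\sum_K\Phi(K\cap W)\le-\frac\gamma2d(W)+4P(W).$$
The second inequality uses (7) for promising clusters, and the definition of promising for the others. It follows that
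$$d(W)/2\le\big(L(z)-L(z^*)+4P(W)\big)/\gamma.$$

Substitute this into (10) and put $g=\beta+V_\Sigma+L/\gamma$. The bound follows from $\beta(z^*)=2\,\mathrm{OPT}$, $V_\Sigma(z^*)\le0$, and Lemma 13. The removed sets are disjoint, so the coefficients are at most $(8+4/\gamma)e_{uv}$ and $(1+1/\gamma)d_u$ in absolute value. ∎

*Proof of Theorem 2.* We use projected online gradient descent [24]. Suppose a closed convex domain has diameter at most $D$, and $g_1,\dots,g_T$ are any affine functions with gradient norms at most $G$. The method chooses each $z_i$ before seeing $g_i$, and guarantees
$$\sum_{i=1}^T\big(g_i(z_i)-g_i(z^*)\big)\le DG\sqrt T$$
for every $z^*$ in the domain.

Equip the budget vectors with the norm given by $\|z\|^2=\sum e_{uv}y_{uv}^2+\sum d_u\nu_u^2$. Projection is coordinatewise clipping. Let $g_i$ be the function produced by Sweep$(z_i)$. In this norm we may take $D=\sqrt{3M}$ and $G=12\sqrt{3M}/\gamma$.

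After $T=O(\gamma^{-4})$ rounds, the average of $g_i(z_i)-g_i(z^*)$ is $O(\gamma M)$. Rounding the iterates to $O(\log(n/\gamma))$ bits preserves this bound. By Lemma 14, the best clustering found has expected cost at most $2\,\mathrm{OPT}+O(\gamma M)$.

Now assume $\varepsilon\le1$. Apply Lemmas 15 and 16 of Appendix A, and run the above algorithm on the resulting instance with $\gamma=\varepsilon^2$. That instance has optimum at most $(1+5\varepsilon)\mathrm{OPT}$ and satisfies $\mathbb EM=O(\mathrm{OPT}/\varepsilon)$. The expected cost is therefore at most $(2+O(\varepsilon))\mathrm{OPT}$. Rescaling $\varepsilon$ proves the randomized statement. Appendix B proves the deterministic one. ∎

## A Preclustering

We view a clustering as a graph whose components are cliques. The *distance* between two graphs is the size of the symmetric difference of their edge sets.

**Lemma 15.** *A valid clustering of expected cost at most $39\,\mathrm{OPT}$ can be computed in time $\widetilde O(N)$.*

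*Proof.* Define $G'$ by joining two supernodes completely if $s_{uv}>1/2$, and leaving them unjoined otherwise. The distance between $G$ and $G'$ is at most $\mathrm{OPT}$, since every valid clustering pays at least the minority count for each pair of supernodes.

Run the random pivot algorithm [2] on $G'$. It keeps supernodes intact, and can be run on the contracted graph using a random order of the original nodes. It is an expected $3$-approximation for $G'$. By the triangle inequality, its output $\mathcal C$ has expected cost at most $\mathrm{OPT}+3\cdot2\,\mathrm{OPT}=7\,\mathrm{OPT}$ in $G$.

In each $S\in\mathcal C$, isolate the members of a $2$-approximate minimum-weight vertex cover of the hostile pairs [7]. Put $k=\pi(S)$, and let $k'$ be the largest weight of an intersection of $S$ with an optimal cluster. The cover has weight at most $2(k-k')$, so the added cost is at most $2k(k-k')$. The optimum separates at least $k(k-k')/2$ pairs of nodes in $S$. The total added cost is therefore at most $4(\mathrm{cost}(\mathcal C)+\mathrm{OPT})$. ∎

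The next construction follows the trimming of [8] and its constrained version in [11]. Cao and Xu preserve the optimum exactly by means of an expansion lemma. We allow a small loss, so a greedy marking suffices.

**Lemma 16.** *Given a valid clustering $\mathcal C$ and $0<\varepsilon\le1$, one can add friendly pairs in time $\widetilde O(N)$ so that the optimum is at most $(1+5\varepsilon)\mathrm{OPT}$, and only $O(\mathrm{cost}(\mathcal C)/\varepsilon)$ edges join distinct supernodes.*

*Proof.* Consider $S\in\mathcal C$, with weight $k=\pi(S)$. Let $D_S$ count the preferences violated by $\mathcal C$ that meet $S$. We use three terms:

- $S$ is *clean* if $D_S\le k^2/16$.
- $u\in S$ is *good* if $\mathcal C$ violates at most $\pi_uk/4$ preferences at $u$.
- $v\notin S$ is *close* to $S$ if it has at least $\pi_vk/4$ edges to $S$.

The members of $S$ that are not good have weight at most $8D_S/k$. The supernodes close to $S$ have weight at most $4D_S/k$.

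For each clean $S$, give every good $u\in S$ a supply of $\pi_u$ divisible tokens. Each close $v$ in turn collects tokens from the members hostile to it, until it has $\pi_v/\varepsilon$ tokens or none are available. Call $v$ *full* for $S$ if it reaches $\pi_v/\varepsilon$. The *core* of $S$ consists of the good members that still have tokens. A close supernode that is not full has no hostile partner in the core. We merge each core into one supernode.

*Counting edges.* At most $\mathrm{cost}(\mathcal C)$ edges join different clusters of $\mathcal C$. A cluster that is not clean contains at most $8D_S$ edges. In a clean cluster, the members outside the core have weight at most $(8+4/\varepsilon)D_S/k$. They meet at most $(8+4/\varepsilon)D_S$ edges of the cluster. Since $\sum_SD_S\le2\,\mathrm{cost}(\mathcal C)$, the edge bound follows.

*The optimum near a clean cluster.* Extracting $S$ as a cluster from the optimum preserves validity. So the optimum violates at most $D_S$ preferences meeting $S$, and it differs from $\mathcal C$ on at most $2D_S$ pairs meeting $S$. Averaging over the nodes of $S$ gives an optimal cluster $K_S$ with
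$$\pi(K_S\triangle S)\le4D_S/k\le k/4.$$
The set $S$ holds a majority of the weight of $K_S$, so distinct clean clusters have distinct sets $K_S$.

Every $v\in K_S\setminus S$ is close to $S$. Indeed, isolating $v$ cannot improve the optimum, so at least half of the node pairs between $v$ and the rest of $K_S$ are edges. Its number of edges to $S$ is therefore at least
$$\pi_v\big(\pi(K_S\cap S)-\pi(K_S\setminus S)\big)/2\ge\pi_vk/4.$$

A good $u\in S\setminus K_S$ has at least $\pi_uk/2$ edges to $S\cap K_S$, and the optimum cuts all of them. Let $g_S$ be the total weight of such $u$. Then $\sum_S\pi(S)g_S\le4\,\mathrm{OPT}$.

*Gathering the cores.* We now modify the optimum. First, for every clean $S$, isolate each $v\in K_S\setminus S$ that is full for $S$. These supernodes took all their tokens from good members outside $K_S$, so their weight is at most $\varepsilon g_S$. The total increase in cost is at most $\sum_S\frac54\pi(S)\,\varepsilon g_S\le5\varepsilon\,\mathrm{OPT}$.

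Next, for each clean $S$, move the core members outside $K_S$ into it, one at a time. This preserves validity, because $S$ contains no hostile pair and every remaining member of $K_S\setminus S$ is close but not full. During these moves, $S\cap K_S$ never shrinks and $K_S\triangle S$ never grows. So before $u$ moves, at least $\pi_uk/2$ preferences at $u$ are violated. Afterwards, at most $\pi_uk/4+\pi_u\pi(K_S\triangle S)\le\pi_uk/2$ are violated. The moves do not increase the cost, and the final clustering keeps every core intact. ∎

## B Derandomization

Here $\varepsilon$ and $\gamma$ are constants. In place of Lemma 15, we use the deterministic $16$-approximation of [15], which takes time $\widetilde O(n^3)$. It remains to derandomize Search and Sweep.

**Search.** We follow the method of Frieze and Kannan [17], using a result of Fox, Lovász and Zhao [16]. For every constant $\delta>0$, their deterministic algorithm takes an $r$-node graph and runs in time $O(r^2)$. It approximates the adjacency matrix by a linear combination of constantly many matrices $\mathbf 1_S\mathbf 1_T^{\mathsf T}$, with bounded coefficients. The error in the sum over any submatrix is at most $\delta r^2$.

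Expand the function $\kappa$ of Lemma 3 to the $r$ original nodes, with zero entries inside supernodes. After rounding its entries to a fine constant grid, it is a linear combination of constantly many adjacency matrices. Apply [16] to each, and take the common refinement of the resulting sets. This gives constantly many classes of nodes. Up to an arbitrarily small constant times $r^2$, the quadratic term depends only on the approximate number of selected nodes in each class.

Enumerate the constantly many choices of intervals for these numbers. For each choice, maximize the linear term exactly by sorting within each class, and keep the best resulting set. This set selects some fraction of each supernode, and its value is the multilinear extension of $f$ at those fractions. Conditional expectations round it to a set of supernodes without loss. We thus obtain the error bound of Lemma 3 deterministically in time $\widetilde O(n^2)$.

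**Sweep.** Replace the random seeds by passes, each of which tries every $p\in W$ in turn. Stop after the first pass that removes volume $D\le\gamma^3M/80$. There are $O(\gamma^{-3})$ passes, each taking time $\widetilde O(n^3)$.

Let $W$ be the set remaining after the last pass. For each promising $K$, take $S$ and a seed $p\in T$ from Lemma 12. Let $D_K$ count the edges from $S$ to supernodes removed in the last pass, so that $\sum_KD_K\le D$.

When $p$ was tried in that pass, $\Psi(S)$ differed from its final value by at most $D_K$. Hence Search$(p)$ returned a set with $\Psi\ge\frac\gamma4d(K\cap W)-D_K$, and the volume removed at that step was at least a quarter of this bound. The seeds of different clusters are distinct, so $4D\ge\frac\gamma4P(W)-D$. It follows that
$$P(W)\le20D/\gamma\le\gamma^2M/4.$$

Lemmas 13 and 14 therefore hold without expectations. The rest of the proof of Theorem 2 is deterministic and uses constantly many sweeps, for a total running time of $\widetilde O(n^3)$. ∎
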